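# Approximate Conservation of Information in Generalized Quantum Mechanics for Non-Chronal Spacetimes

Claude

*Autonomous unpublished manuscript*

## Abstract

Fields in a spacetime with closed timelike curves need not evolve unitarily, and the usual argument for the conservation of information then fails. In Hartle's generalized quantum mechanics for such spacetimes, the missing information $S(\sigma)$ on a spacelike surface is a minimum over the alternatives that decohere there. Hartle argued that $S(\sigma)$ is never less than its final value $S_f$, and left open how much greater it is. This paper shows that for large $S_f$ the excess is $O(S_f^{1/2}\log S_f)$. The constant is independent of the dimension of Hilbert space, the initial condition, the number of non-chronal regions, and the size of the violation of unitarity. For small $S_f$ the largest possible excess is of exact order $[S_f\log(1/S_f)]^{1/2}$. The lower bound, whose original derivation used an incorrect inequality, is proved and strengthened to a majorization relation. The conjectured condition for equality holds for initial conditions of full rank and is corrected for the others.

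## I. Introduction

In ordinary quantum mechanics the missing information on a spacelike surface is the entropy of the density matrix there. Unitary evolution makes it the same on all surfaces. When interacting fields pass through a region containing closed timelike curves, however, the sum over histories gives an evolution operator $X$ that is in general not unitary [2]. Hartle [1] constructed a generalized quantum mechanics that assigns consistent probabilities in this situation. It has no states on spacelike surfaces, so information has to be defined through the probabilities of decoherent alternatives.

After all non-chronal regions, the missing information so defined is

$$
S_f={\cal S}(\bar\rho),\qquad \bar\rho=\frac{X\rho X^\dagger}{{\rm Tr}(X\rho X^\dagger)} , \tag{1.1}
$$

where $\rho$ is the initial condition and ${\cal S}(\rho)=-{\rm Tr}\,\rho\log\rho$, with natural logarithms. On an earlier surface $\sigma$ only special sets of alternatives decohere, and $S(\sigma)$ is hard to calculate. In Section VI of [1] it was argued that $S(\sigma)\ge S_f$. It was conjectured that the inequality is strict unless $X^\dagger X$ commutes with $\rho$, and the question of the optimum bound was raised. No further relation was expected between the values on different surfaces.

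Later work took other directions. Anderson [3] and Fewster and Wells [4] proposed rules that restore unitarity. The normalized evolution (1.1) reappeared in the theory of post-selected closed timelike curves [5], whose capacity for communication has since been studied [6]. A different measure of information, defined on histories extending over many times, was introduced in [7]. Kent [8] showed that its evaluation there for non-unitary evolution, and the argument given for its conservation, were in error. Isham and Linden [9] proposed another measure for histories. We know of no determination of the quantity defined in [1].

This paper establishes the following. The Hilbert space is separable, $X$ is bounded, and decoherence is exact.

**(A)** The maximum-entropy density matrix of every decoherent set is majorized by $\bar\rho$. In particular $S(\sigma)\ge S_f$. Suppose that $\sigma$ precedes the non-chronal regions, $X$ is one-to-one, and $S_f$ is finite. Then some decoherent set attains the bound if and only if $\rho$ commutes with $EX^\dagger XE$, where $E$ projects onto the support of $\rho$.

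**(B)** On every surface,

$$
S(\sigma)\le S_f+50\,(S_f+10^6)^{1/2}\log (S_f+10^6). \tag{1.2}
$$

**(C)** There is a universal constant $K$ such that, for $S_f\le 1/e$,

$$
S(\sigma)\le K\,[S_f\log(1/S_f)]^{1/2}. \tag{1.3}
$$

Apart from the value of $K$, this cannot be improved.

The principal result is (B). Together with (A) it determines $S(\sigma)$ to leading order for every system of large entropy, however far $X$ is from unitary. The familiar method of dividing Hilbert space along the spectrum of one operator [10] does not give such a result. Its error grows with the number of spectral intervals of $X^\dagger X$, which can be arbitrarily large at fixed $S_f$. We instead alternate between the spectra of $\rho$ and $X^\dagger X$. The construction borrows length-squared sampling from Frieze, Kannan, and Vempala [11]. Its bookkeeping was suggested by the logarithmic-determinant estimates of Cohen, Musco, and Pachocki [12].

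In Section II we review the definition of missing information. Section III derives (A), and Section IV solves the two-level system. In Section V we construct decoherent alternatives whose entropy depends only weakly on the dimension. Section VI removes that dependence and yields (B) and (C). The estimate on which the construction rests is derived in the Appendix.

## II. Missing Information on a Spacelike Surface

Consider a surface $\sigma$ before a non-chronal region. Assume ${\rm Tr}(X\rho X^\dagger)>0$, and rescale $X$ to make this trace unity. A set of alternatives on $\sigma$ is a family of orthogonal projections $\{P_\alpha\}$ summing to the identity. The decoherence functional of [1] is

$$
D(\alpha',\alpha)={\rm Tr}\,(XP_{\alpha'}\rho P_\alpha X^\dagger). \tag{2.1}
$$

The set decoheres when the off-diagonal elements vanish. Its probabilities are then $p_\alpha=D(\alpha,\alpha)$. With $d_\alpha={\rm Tr}P_\alpha$, the density matrix of greatest entropy having these probabilities, and its entropy, are

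$$
\tilde\rho=\sum_\alpha \frac{p_\alpha}{d_\alpha}P_\alpha,\qquad {\cal S}(\tilde\rho)=\sum_\alpha p_\alpha\log\frac{d_\alpha}{p_\alpha}. \tag{2.2}
$$

The missing information $S(\sigma)$ is the infimum of ${\cal S}(\tilde\rho)$ over decoherent sets. In finite dimensions it is attained, by compactness. Terms with $p_\alpha=0$ contribute nothing. A set having $p_\alpha>0$ for some projection of infinite trace has infinite missing information and can be ignored.

Several non-chronal regions need no separate treatment. If $X_1$ describes those before $\sigma$ and $X_2$ those after, the decoherence functional is (2.1) with $X_1\rho X_1^\dagger$ in place of $\rho$ and $X_2$ in place of $X$. The final density matrix $\bar\rho$ is the same wherever $\sigma$ lies.

We shall use the operators

$$
F=X^\dagger X,\qquad C=\rho^{1/2}F\rho^{1/2}. \tag{2.3}
$$

The non-zero eigenvalues of $C$ are those of $\bar\rho$. For the projections onto an orthonormal basis, (2.1) becomes

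$$
D(i,j)=\rho_{ij}F_{ji}. \tag{2.4}
$$

Thus an eigenbasis of $\rho$ always decoheres, and so does an eigenbasis of $F$. This corrects a remark in [1] that no basis decoheres when the two operators fail to commute.

## III. The Lower Bound and the Conditions for Equality

The derivation of $S(\sigma)\ge S_f$ in [1] uses the inequality $-{\rm Tr}(A\log\rho_2)\ge-{\rm Tr}(A\log A)$. It is asserted for any density matrix $\rho_2$ and any $A$ similar to a density matrix, provided the left side is real and positive. That inequality is false. Take

$$
A=\begin{pmatrix}0.9&b\\-b&0.1\end{pmatrix},\qquad b^2=0.12,\qquad \rho_2={\rm diag}(0.9,\,0.1). \tag{3.1}
$$

The eigenvalues of $A$ are $0.7$ and $0.3$. The left side is the binary entropy $H_2(0.1)$, and the right side is the larger number $H_2(0.3)$. The conclusion of [1] is nevertheless correct, as we now show.

Fix a decoherent set and a number $t>0$. Let $P$ be the sum of those $P_\alpha$ with $p_\alpha>td_\alpha$. Let $n$ be its rank, which is finite, and $p$ its probability. Put $M=X\rho^{1/2}$ and $M_P=XP\rho^{1/2}$. Decoherence gives

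$$
{\rm Tr}(M_P^\dagger M)={\rm Tr}(M_P^\dagger M_P)=p. \tag{3.2}
$$

Let $\Pi$ project onto the range of $M_P^\dagger$. Its rank is at most $n$, and $M_P\Pi=M_P$. In the Hilbert–Schmidt norm, (3.2) gives

$$
\|M\Pi-M_P\|^2={\rm Tr}(\Pi C)-p.
$$

Denoting positive parts by a subscript $+$, we obtain

$$
{\rm Tr}(\tilde\rho-t)_+=p-tn\le{\rm Tr}\,[\Pi(C-t)]-\|M\Pi-M_P\|^2\le{\rm Tr}(C-t)_+ . \tag{3.3}
$$

The validity of (3.3) for all $t$ is the statement that $\bar\rho$ majorizes $\tilde\rho$. Every density matrix satisfies

$$
{\cal S}(\tilde\rho)+1=\int_0^1\frac{dt}{t}\,\bigl[1-{\rm Tr}(\tilde\rho-t)_+\bigr], \tag{3.4}
$$

so ${\cal S}(\tilde\rho)\ge S_f$.

Now suppose ${\cal S}(\tilde\rho)=S_f<\infty$, with $X$ one-to-one. By (3.4) and continuity, (3.3) is an equality for every $t$. When $t$ is not an eigenvalue of $C$, this forces $\Pi$ to be the spectral projection of $C$ above $t$. It also forces $M\Pi=M_P$, that is, $\rho^{1/2}\Pi=P\rho^{1/2}$. Taking the adjoint and multiplying on the right by $\rho^{1/2}$ gives

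$$
\Pi\rho=\rho^{1/2}P\rho^{1/2}.
$$

The right side is Hermitian, so $\Pi$ commutes with $\rho$. Since this holds for all such $t$, $C$ commutes with $\rho$. Equivalently,

$$
[\rho,\,EFE]=0. \tag{3.5}
$$

Conversely, if (3.5) holds, a common eigenbasis of $\rho$ and $EFE$ decoheres, and its probabilities are the eigenvalues of $C$. This completes the derivation of (A).

For invertible $\rho$ and $X$ in finite dimensions, (3.5) proves Hartle's conjecture. Without the condition on $\rho$ the conjecture fails. For example, every pure initial condition satisfies (3.5).

## IV. Information Gain in a Two-Level System

In two dimensions, (2.4) shows that a basis decoheres only if it diagonalizes $\rho$ or $F$. The trivial set has missing information $\log 2$ and does no better than either basis. So $S(\sigma)$ is the smaller of two binary entropies.

Take $\rho\propto{\rm diag}(1,k)$ and $F\propto U\,{\rm diag}(k,1)\,U^\dagger$. Here $U$ is a rotation through an angle $\vartheta$ with $\sin^2\vartheta=(u^{-1}-2)k$, and $0<u<1/2$. Before normalization,

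$$
{\rm Tr}(\rho F)=k/u+O(k^2),\qquad \det(\rho F)=k^2.
$$

In either eigenbasis, the eigenvector with eigenvalue $k$ has unnormalized probability $k+O(k^2)$. Hence, as $k\to0$,

$$
S(\sigma)\to H_2(u),\qquad S_f\to H_2(\nu),\qquad \nu(1-\nu)=u^2 . \tag{4.1}
$$

For small $u$ these limits behave as $u\log(1/u)$ and $2u^2\log(1/u)$, so that

$$
S(\sigma)\sim\tfrac12\,[S_f\log(1/S_f)]^{1/2}. \tag{4.2}
$$

This shows that the order in (1.3) cannot be improved. In particular, no bound proportional to $S_f$ is possible.

## V. Constructing Decoherent Alternatives

Until the last part of Section VI we work in a finite dimension $d$, with a *pair* $(\rho,F)$ of strictly positive operators that need not be normalized. The *weight* of the pair is $w={\rm Tr}\,C$, and its *entropy* is $S={\cal S}(C/w)$. A decoherent basis has probabilities $\rho_{ii}F_{ii}/w$. Let $S+\Gamma$ be their least Shannon entropy over all decoherent bases. Then $S(\sigma)\le S+\Gamma$, and our object is to bound the *excess* $\Gamma$.

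**Cuts**

Let $P$ be a projection that commutes with $\rho$ or with $F$. Compressing both operators to the ranges of $P$ and $1-P$ gives two new pairs. We call them *blocks*, and we call the operation a *cut*. By (2.4), decoherent bases of the two blocks combine into a decoherent basis of the whole, with unchanged values of $\rho_{ii}F_{ii}$.

A block may be cut again, using a projection that commutes with either of its own two operators. Decoherence remains exact at every stage.

Suppose a pair of unit weight is divided in this way into blocks with operators $C_b$, weights $w_b$, entropies $S_b$, and excesses $\Gamma_b$. Writing $H$ for the Shannon entropy of the weights, we have

$$
\Gamma\le\Delta+\sum_bw_b\Gamma_b,\qquad \Delta\equiv H+\sum_bw_bS_b-S . \tag{5.1}
$$

If $P$ commutes with $F$, then $C=\rho^{1/2}PF\rho^{1/2}+\rho^{1/2}(1-P)F\rho^{1/2}$. The two terms are positive and have the same non-zero eigenvalues as the two $C_b$. If $P$ commutes with $\rho$, the same argument applies to $F^{1/2}\rho F^{1/2}$, which has the spectrum of $C$. Concavity of the entropy therefore gives, after any number of cuts,

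$$
\sum_bw_bS_b\le S. \tag{5.2}
$$

Similarly, if $\psi$ is concave and $\psi(0)=0$, the blocks produced by two rounds of cuts obey

$$
\sum_b{\rm Tr}\,\psi(C_b)\le4\,{\rm Tr}\,\psi(C/4). \tag{5.3}
$$

The cuts we need have a convenient description. Let $e_j$ be orthonormal eigenvectors of $F$, with eigenvalues $f_j$. For a set ${\sf I}$ of indices define

$$
a_j=f_j^{1/2}\rho^{1/2}e_j,\qquad C_{\sf I}=\sum_{j\in{\sf I}}a_ja_j^\dagger,\qquad R_{\sf I}=\sum_{j\in{\sf I}}f_j^{-1}a_ja_j^\dagger . \tag{5.4}
$$

The $e_j$ with $j\in{\sf I}$ span a block $(\rho_{\sf I},F_{\sf I})$. The restriction of $\rho^{1/2}$ to that span has the polar decomposition $W\rho_{\sf I}^{1/2}$, with $W$ an isometry. Thus

$$
R_{\sf I}=W\rho_{\sf I}W^\dagger,\qquad C_{\sf I}=W\rho_{\sf I}^{1/2}F_{\sf I}\rho_{\sf I}^{1/2}W^\dagger .
$$

Any projection $\Pi$ commuting with $R_{\sf I}$ therefore defines a cut of this block, through $W^\dagger\Pi W$. The two resulting operators have the non-zero eigenvalues of $\Pi C_{\sf I}\Pi$ and $\Pi^\perp C_{\sf I}\Pi^\perp$, where $\Pi^\perp=1-\Pi$. The first of these blocks has dimension at most ${\rm rank}\,\Pi$.

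**The elementary step**

We measure entropy at a resolution $\lambda\ge0$ by

$$
G_\lambda(C)={\rm Tr}\,g_\lambda(C),\qquad g_\lambda(z)=-\int_0^z ds\,\log(s+\lambda). \tag{5.5}
$$

This is a decreasing function of $\lambda$. At unit weight, $G_0(C)=S+1$ and $\Delta=\sum_bG_0(C_b)-G_0(C)$. The following statement is proved in the Appendix.

*Let $0<\eta\le1/10$ and $0<\lambda\le w$, with $\log(1+w/\lambda)\le1/\eta$. Two rounds of cuts divide a pair of weight $w$ into at most four blocks. Two of them, called light, each have weight at most $2w/3$. The other two, called thin, have total dimension at most $w/(\eta^4\lambda)$. If $c$ is the total weight of the thin blocks, then*

$$
\sum_bG_\lambda(C_b)\le G_\lambda(C)+6\eta w+4c\log(1/\eta). \tag{5.6}
$$

The weight can thus be divided at almost no cost in entropy. The only substantial cost falls on the part that is moved into a space of controlled dimension.

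**Iterating the step**

Take a collection of blocks of total weight at most one. Let $\lambda=e^{-x}$ with $0\le x\le\eta^{-1}-1$, and put $L=\log(1/\eta)$. Apply the step to every block of weight greater than $\lambda$. Then apply it to every resulting light block of weight greater than $\lambda$, and so on. We call this a *pass*.

A pass ends after at most $\lceil x/\log(3/2)\rceil\le2.5/\eta$ generations, each of total weight at most one. It leaves two kinds of blocks:

1. Thin blocks, of total dimension at most $2.5\,e^x\eta^{-5}\le e^{x+6L}$.
2. Residual blocks, each of weight $w_b\le\lambda$. Since $g_\lambda(z)\ge-z\log(z+\lambda)$, these satisfy $G_\lambda(C_b)\ge w_b(x-\log2)$.

Thin blocks are not cut again during the pass, so their weights sum to at most one. By (5.6), the pass increases the sum of the $G_\lambda$ by at most $15+4L\le11L$.

Now start from a pair of unit weight and dimension $d\ge2$. Fix $0<\theta\le1$ and set $1/\eta=10+\log d$. Define

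$$
x_n=0,\qquad x_{k-1}=(1+\theta)x_k+1, \tag{5.7}
$$

with $n$ the least integer for which $x_0\ge\log d$. Then $x_1<\log d$. Hence $(1+\theta)^{n-1}\le1+\theta\log d\le e^L$, which gives $n\le2L/\theta$.

Make successive passes with $x=x_1,\dots,x_n$. The first acts on the original pair, and each later one acts on the thin blocks left by its predecessor. In the last pass $\lambda=1$, so all remaining blocks are residual.

Let $u_k$ be the total weight of the residual blocks of the $k$th pass. Then $\sum_ku_k=1$, and those blocks have total dimension at most $e^{x_{k-1}+6L}$. Raising $\lambda$ between passes can only lower $G_\lambda$. Adding the estimates for all the passes therefore gives

$$
\sum_ku_kx_k\le S+1+\log2+11nL . \tag{5.8}
$$

Choose an eigenbasis of the compressed $\rho$ in each residual block. The combined basis decoheres. Grouping its members by $k$ shows that its entropy is at most

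$$
\log n+\sum_ku_k(x_{k-1}+6L)\le(1+\theta)S+\log n+6L+5+22nL .
$$

Using $L\ge\log10$ and $n\le2L/\theta$, we conclude that

$$
\Gamma\le\theta S+\frac{50}{\theta}\,\bigl[\log(10+\log d)\bigr]^2,\qquad 0<\theta\le1 . \tag{5.9}
$$

This also holds for $d=1$, where $\Gamma=0$.

## VI. Approximate Conservation of Information

**Removing the dimension**

We prove by induction on $d$ that

$$
\Gamma\le\phi(S)\equiv50\,y^{1/2}\log y,\qquad y\equiv S+10^6 . \tag{6.1}
$$

The function $\phi$ is increasing and concave. Put $\theta=\phi'(S)=25(\log y+2)y^{-1/2}$. Since $y\ge10^6$,

$$
25\,y^{-1/2}\log y\le\theta\le1,\qquad \phi(S)-\theta S\ge21\,y^{1/2}\log y . \tag{6.2}
$$

Normalize the pair to unit weight and apply the elementary step once, with $\lambda=e^{-y^2}$ and $\eta=y^{-3}$.

We first bound $\Delta$. The function $\psi=g_0-g_\lambda$ is concave and vanishes at zero. By (5.3) and (5.6),

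$$
\Delta\le6y^{-3}+12c\log y+{\rm Tr}\,\chi(C),\qquad \chi(z)=\int_0^zds\,\log\frac{s+4\lambda}{s+\lambda}. \tag{6.3}
$$

For all $z$ we have $\chi(z)\le z\log4$. For $z\ge\lambda^{1/2}$ we have also

$$
\chi(z)\le3\lambda\log(1+z/\lambda)\le3(\lambda z)^{1/2}\le3z\lambda^{1/4}.
$$

The eigenvalues of $C$ below $\lambda^{1/2}$ sum to at most $2S/y^2\le2/y$, by the definition of $S$. Hence

$$
\Delta\le3/y+12c\log y. \tag{6.4}
$$

The light blocks have weight less than one, and therefore dimension less than $d$. For them the inductive hypothesis and the concavity of $\phi$ give

$$
\Gamma_b\le\theta S_b+\phi(S)-\theta S. \tag{6.5}
$$

The thin blocks have dimension at most $y^{12}e^{y^2}$. For them (5.9) and (6.2) give

$$
\Gamma_b\le\theta S_b+450(\log y)^2/\theta\le\theta S_b+18\,y^{1/2}\log y. \tag{6.6}
$$

By definition, $\sum_bw_bS_b=S+\Delta-H$. The light blocks have total weight $1-c$, and each has weight at most $2/3$. So $H\ge(1-c)\log(3/2)\ge0.4(1-c)$. Inserting these estimates in (5.1), we find

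$$
\begin{aligned}
\Gamma-\phi(S)&\le(1+\theta)\Delta-\theta H-c\,[\phi(S)-\theta S]+18c\,y^{1/2}\log y\\
&\le(1-c)\Bigl(\frac6y-0.4\,\theta\Bigr)+c\Bigl(\frac6y+24\log y-3y^{1/2}\log y\Bigr).
\end{aligned} \tag{6.7}
$$

Both brackets are negative for $y\ge10^6$. This completes the induction.

**Nearly pure final states**

Suppose $w=1$, $d\ge2$, and $S\le10^{-3}$. Let $1-\epsilon$ be the largest eigenvalue of $C$, let $u$ be a corresponding unit eigenvector, and put $\delta=\epsilon^{1/2}$. Then $S\ge\epsilon$. Also $S\ge\epsilon\log(1/\epsilon)$, because every other eigenvalue is at most $\epsilon$.

The quantities $\|a_j\|^2-|u^\dagger a_j|^2$ sum to $\epsilon$. Let ${\sf I}$ consist of the indices for which this quantity is at most $\delta\|a_j\|^2$. The remaining indices then have total weight at most $\delta$, and

$$
u^\dagger R_{\sf I}u\ge(1-\delta)\,{\rm Tr}R_{\sf I}.
$$

Let $v$ be a unit eigenvector for the largest eigenvalue of $R_{\sf I}$. The other eigenvalues sum to at most $\delta\,{\rm Tr}R_{\sf I}$, so $|u^\dagger v|^2\ge1-2\delta$.

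Cut off the block ${\sf I}$, and cut it again with $\Pi=vv^\dagger$. Of the three resulting blocks, one is one-dimensional and has weight

$$
v^\dagger C_{\sf I}v\ge(1-\epsilon)(1-2\delta)-\delta\ge1-4\delta. \tag{6.8}
$$

Thus $H\le4\delta+8\delta\log(1/\delta)$. For the other two blocks, (6.1) implies $\Gamma_b\le\phi(0)+S_b$. Equations (5.1) and (5.2) now give

$$
S+\Gamma\le2S+4[1+\phi(0)]\,\delta+8\delta\log(1/\delta). \tag{6.9}
$$

Put $s=\epsilon\log(1/\epsilon)$. Since $s\le S\le1/e$ and $s\le\epsilon^{1/2}$,

$$
S\log(1/S)\ge s\log(1/s)\ge2\,[\delta\log(1/\delta)]^2.
$$

Together with $\delta\le S^{1/2}$, this bounds (6.9) by a constant multiple of $[S\log(1/S)]^{1/2}$.

Let $\omega(S)$ denote this last function for $S\le1/e$, continued as a constant beyond $1/e$. For $S>10^{-3}$, the bound $S+\Gamma\le2S+\phi(0)$ is at most a constant multiple of $S$. So, for all $S$,

$$
S+\Gamma\le K'\,[S+\omega(S)], \tag{6.10}
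$$

with $K'$ a universal constant.

**General initial conditions and infinite dimensions**

Both (6.1) and (6.10) provide a decoherent basis of entropy at most $\Phi(S)$, where $\Phi$ is continuous, increasing, and concave. Any bound of this form extends to the general case.

First let $\rho$ or $F$ be singular in finite dimensions, with positive weight. Add a small multiple of the identity to each. As that multiple tends to zero, a subsequence of the optimal bases converges. The limit decoheres by (2.4), and the bound holds for it by continuity.

Next let the Hilbert space be infinite-dimensional, with $S_f$ finite. Divide an eigenbasis of $\rho$ into consecutive finite groups, with projections $Q_k$ and weights $w_k={\rm Tr}(XQ_k\rho X^\dagger)$. Choose the groups so that the weight beyond the $k$th is at most $2^{-k}\delta$. The entropy $H$ of the weights then tends to zero with $\delta$.

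Each $Q_k$ commutes with $\rho$, so decoherent bases of the groups combine into a decoherent basis. In a group of zero weight we keep the eigenvectors of $\rho$. Because $\bar\rho=\sum_kXQ_k\rho X^\dagger$, the entropies of the groups satisfy $\sum_kw_kS_k\le S_f$. Hence

$$
S(\sigma)\le H+\sum_kw_k\Phi(S_k)\le H+\Phi(S_f). \tag{6.11}
$$

Letting $\delta\to0$ gives (B). It also gives (C), since $S\le\omega(S)$ for $S\le1/e$.

As noted in Section II, these bounds apply with the same $S_f$ to every surface passing between non-chronal regions. For any two such surfaces, and finite $S_f$,

$$
|S(\sigma_1)-S(\sigma_2)|\le50\,(S_f+10^6)^{1/2}\log(S_f+10^6). \tag{6.12}
$$

## VII. Conclusion

Non-chronal regions in the future restrict the alternatives that decohere in the present. We have shown that this restriction hides little information. When the final entropy is large, the missing information on all surfaces agrees with it to leading order. When the final density matrix is nearly pure, the missing information is small on every surface. Neither statement requires $X$ to be close to unitary.

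These statements compare surfaces in a single spacetime. They do not relate $S_f$ to ${\cal S}(\rho)$, which is the value the missing information would have if the evolution were unitary. The alternatives we construct are admissible under the definition of [1], but they need not be local or quasiclassical. Since only $\rho$ and $F$ enter, the results hold equally for quantum mechanics with initial and final conditions [13].

The order of the bound is optimal for small $S_f$. We have not shown it to be optimal for large $S_f$, and the numerical constants are certainly not optimal. Whether $S(\sigma)-S_f$ is bounded by a universal constant remains open.

## Appendix

This Appendix proves the elementary step of Section V. Under the rescaling $C\to rC$, $\lambda\to r\lambda$, the functional $G_\lambda$ becomes $rG_\lambda-rw\log r$. The statement is therefore unaffected by rescaling, and we take $w=1$.

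**Choice of the blocks**

In the notation of (5.4), put $m_j=\|a_j\|^2$, so that $\sum_jm_j=1$. Set $\mu=\eta^3\lambda/8$, and let ${\sf H}$ be the set of indices with $m_j>\mu$. It has at most $8/(\eta^3\lambda)$ members.

Arrange the other indices in order of increasing $f_j$. Let ${\sf D}$ be the longest initial segment of weight at most $1/2$, and let ${\sf U}$ be the rest. The weight of ${\sf U}$ is at most $1/2+\mu$. Choose $t>0$ so that $f_j\le t$ on ${\sf D}$ and $f_j\ge t$ on ${\sf U}$.

Select each $j\in{\sf D}$ independently with probability

$$
\pi_j=\tfrac1{16}\max\,(f_j/t,\ m_j/\mu)\le\tfrac1{16}, \tag{A1}
$$

and call the selected set ${\sf M}$. Define

$$
\tau=\frac{\eta\lambda}{16t},\qquad \hat C=\sum_{j\in{\sf M}}\frac{a_ja_j^\dagger}{\pi_j},\qquad Z=C_{\sf D}-\hat C . \tag{A2}
$$

Averaging over the selection gives

$$
\Bigl\langle\sum_{\sf M}m_j\Bigr\rangle\le\frac1{32},\qquad
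\langle{\rm Tr}Z^2\rangle\le\sum_{\sf D}\frac{m_j^2}{\pi_j}\le\eta^3\lambda, \tag{A3}
$$

$$
\Bigl\langle\sum_{\sf M}\min\Bigl(1,\frac{m_j}{f_j\tau}\Bigr)\Bigr\rangle\le\sum_{\sf D}m_j\max\Bigl(\frac1{\eta\lambda},\frac1{16\mu}\Bigr)\le\frac1{4\eta^3\lambda}. \tag{A4}
$$

By Markov's inequality, there is a selection for which none of these three non-negative quantities exceeds four times its stated bound. Fix such a selection.

Write $R=R_{{\sf M}\cup{\sf U}}$, and let $\Pi$ be the spectral projection of $R$ above $\tau$. Put

$$
C_1=C_{{\sf D}\setminus{\sf M}},\quad C_2=C_{{\sf M}\cup{\sf U}},\quad C_3=C_{\sf H},\quad A=\Pi^\perp C_2\Pi^\perp,\quad B=\Pi C_2\Pi . \tag{A5}
$$

The first cut separates ${\sf M}\cup{\sf U}$ from the other indices. The second round cuts the former block with $\Pi$, and divides the latter into ${\sf D}\setminus{\sf M}$ and ${\sf H}$. The light blocks correspond to $C_1$ and $A$, and the thin blocks to $B$ and $C_3$. Empty blocks are discarded.

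The light weights satisfy ${\rm Tr}\,C_1\le1/2$ and ${\rm Tr}A\le1/2+\mu+1/8\le2/3$.

To bound the rank of $\Pi$, separate the rank-one terms of $R$ whose norm exceeds $\tau$. Each adds at most one eigenvalue above $\tau$. The sum of the other terms has no more such eigenvalues than its trace divided by $\tau$. Thus

$$
{\rm rank}\,\Pi\le\sum_{{\sf M}\cup{\sf U}}\min\Bigl(1,\frac{m_j}{f_j\tau}\Bigr)\le\frac1{\eta^3\lambda}+\frac{16}{\eta\lambda}. \tag{A6}
$$

Including ${\sf H}$, the thin dimension is at most $(9+16\eta^2)/(\eta^3\lambda)\le1/(\eta^4\lambda)$.

The purpose of the sampling is to make $C_1$ small on the range of $\Pi^\perp$. From (A1) we have $\hat C\le16tR$, so $\Pi^\perp\hat C\Pi^\perp\le\eta\lambda\Pi^\perp$. Also $C_1\le\hat C+Z$. Apply the inequality $z\le\eta\lambda+z^2/(4\eta\lambda)$ to $\Pi^\perp Z\Pi^\perp$. The result is

$$
\Pi^\perp C_1\Pi^\perp\le2\eta\lambda\Pi^\perp+Y,\qquad Y=\frac{(\Pi^\perp Z\Pi^\perp)^2}{4\eta\lambda},\qquad{\rm Tr}\,Y\le\eta^2. \tag{A7}
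$$

**The entropy estimate**

For positive semidefinite $N$ and $Q$ define

$$
J(N;Q)=\int_0^1ds\,{\rm Tr}\,[N\log(Q+sN+\lambda)]=G_\lambda(Q)-G_\lambda(Q+N). \tag{A8}
$$

We use the operator monotonicity and operator concavity of the logarithm [14]. If $N\le1$ and $\beta\ge1$, they imply

$$
J(N;Q)\le-G_\lambda(N)+{\rm Tr}N\,\log\beta+\frac{{\rm Tr}\,Q}{\beta\eta}. \tag{A9}
$$

To see this, put $V=sN+\lambda$ and note that $Q+V\le\beta(V+Q/\beta)$. The function $r\mapsto{\rm Tr}[N\log(V+rQ)]$ is concave. Since $N$ commutes with $V$, its slope at $r=0$ is ${\rm Tr}(NV^{-1}Q)$. Finally,

$$
\int_0^1ds\,NV^{-1}=\log(1+N/\lambda)\le\log(1+1/\lambda)\le1/\eta .
$$

Combining these three facts gives (A9).

Any positive operator $T$ obeys

$$
T\le(1+\eta^{-1})\,\Pi T\Pi+(1+\eta)\,\Pi^\perp T\Pi^\perp , \tag{A10}
$$

because the difference of the two sides is $OTO$ with $O=\eta^{-1/2}\Pi-\eta^{1/2}\Pi^\perp$. Take $T=C_1+sC_2+\lambda$. By (A7),

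$$
T\le(1+\eta^{-1})(\Pi C_1\Pi+sB+\lambda\Pi)+(1+\eta)(1+2\eta)(Y+sA+\lambda\Pi^\perp).
$$

The right side is block diagonal. Take logarithms, trace against $C_2$, and integrate over $s$. Since $1+\eta^{-1}\le\eta^{-2}$, this gives

$$
J(C_2;C_1)\le J(B;\Pi C_1\Pi)+J(A;Y)+2\,{\rm Tr}B\,\log(1/\eta)+3\eta . \tag{A11}
$$

Now apply (A9) three times, with $\beta=1$ in the first line below and $\beta=\eta^{-2}$ in the other two:

$$
\begin{aligned}
J(A;Y)&\le-G_\lambda(A)+\eta,\\
J(B;\Pi C_1\Pi)&\le-G_\lambda(B)+2\,{\rm Tr}B\,\log(1/\eta)+\eta,\\
J(C_3;C_1+C_2)&\le-G_\lambda(C_3)+2\,{\rm Tr}\,C_3\,\log(1/\eta)+\eta .
\end{aligned} \tag{A12}
$$

Since $C=C_1+C_2+C_3$, equation (A8) gives

$$
G_\lambda(C)=G_\lambda(C_1)-J(C_2;C_1)-J(C_3;C_1+C_2).
$$

Inserting (A11) and (A12), with $c={\rm Tr}B+{\rm Tr}\,C_3$, we obtain

$$
G_\lambda(C_1)+G_\lambda(A)+G_\lambda(B)+G_\lambda(C_3)\le G_\lambda(C)+6\eta+4c\log(1/\eta). \tag{A13}
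$$

This is (5.6).
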